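\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\al{\alpha}
\def\be{\beta}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\Z{\mathbf{Z}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pol}{pol}

\begin{document}

\title[]{Does the elliptic $E_6$-integral obey Ramond's duality?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1996, Ramond proposed that a supersymmetric gauge theory with group
$E_6$ and six copies of the $27$-dimensional representation is dual to
itself. The proposal soon met with serious physical objections. Later,
Spiridonov and Vartanov translated it into a conjectural transformation
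formula for a six-fold elliptic hypergeometric integral on the root system
$E_6$. We prove this formula. It is first reduced to a family of identities
between finite sums, which hold modulo the contiguous relations of
one-dimensional integrals. This family and a second one are then established
together, by showing that a first counter-example would be a theta function
with too many zeros.
\end{abstract}

\maketitle

\section{Prelude: the problem and the main result}

The subject of this article is a two-term relation between elliptic
hypergeometric integrals of exceptional type. For $|p|,|q|<1$, let
$$
\Ga(x)=\Ga(x;p,q)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}/x}{1-p^jq^kx}
$$
be the elliptic gamma function. Let $\al$ run over the $72$ roots of $E_6$,
and $\mu$ over the weights of a $27$-dimensional irreducible representation.
For $s=(s_1,\dots,s_6)$, we put
$$
\Phi(s,\xi)=\frac{\prod_{i=1}^6\prod_\mu\Ga(s_i\xi^\mu)}{\prod_\al\Ga(\xi^\al)},
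\qquad I(s)=\int\Phi(s,\xi)\,\mathrm d\xi ,
$$
with the integral taken over a maximal torus of the compact simply connected
group. Our main result (proved in Section~\ref{sec:proof1}) is the following.

\begin{theo}\label{th:1}
Let $s_1\cdots s_6=pq=c^3$, and $|c|<|s_i|<1$ for all $i$. Then
\begin{equation}\label{eq:main}
I(s_1,\dots,s_6)=\prod_{1\le i\le j\le k\le6}\Ga(s_is_js_k)\cdot
I\Big(\frac c{s_1},\dots,\frac c{s_6}\Big).
\end{equation}
\end{theo}

Up to a common factor, the two sides are the superconformal indices of the
pair of theories proposed by Ramond~\cite{ra} and studied by Distler and
Karch~\cite{dk}. Identity~\eqref{eq:main} was put forward by Spiridonov and
Vartanov~\cite{sv}, on the evidence that the quotient of the integrands is
totally elliptic. There were reasons for doubt: Cs\'aki and
Murayama~\cite{cm} had found that certain discrete anomalies of the two
theories disagree, and Cho~\cite{cho} had concluded from a study of
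invariants that the physical duality must be rejected (see also~\cite{po}).
The closest proved results that we know of are Rains' transformations for the
classical root systems~\cite{r1} and the evaluation of a $G_2$-integral by Ito
and Noumi~\cite{in}. For recent work on other index identities,
see~\cite{hrw}.

The proof has two parts.

\medskip
(1) Both sides of \eqref{eq:main} are power series whose coefficients are
rational in $q$, so that we may take $|q|>1$. The integrals then become sums
over the root lattice. On certain hypersurfaces, which we call \emph{walls},
five of the six summations terminate. Since the walls accumulate, it suffices
to compare the two sides there. This is the type of argument used by
Ismail~\cite{is} for Ramanujan's $_1\psi_1$-sum; formal expansions of elliptic
integrals are used in a related way by Rains~\cite{r2}.

\medskip
(2) The identities on the walls (Theorem~\ref{th:2} in
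Section~\ref{sec:walls}) are proved by induction. The identity on one wall
forces the difference of the two sides on another wall to vanish where the
walls meet. A criterion given in Section~\ref{sec:null} turns a sufficient
supply of such zeros into an identity. Our finite sums are vortex sums in the
sense of~\cite{grr}, and the induction is in the spirit of Givental's
recursion~\cite{gi}.

\section{The 27 weights and the walls}\label{sec:27}

We take $p,q$ generic, put $\theta(x)=(x;p)_\infty(p/x;p)_\infty$, and write
$x\equiv x'$ if $x/x'\in p^\Z$. Recall that
\begin{equation}\label{eq:rules}
\Ga(qx)=\theta(x)\Ga(x),\qquad \Ga(x)\Ga(pq/x)=1 .
\end{equation}
A multiset is written as the sum of its elements, a bar denotes inversion of
all elements, and $\Ga$ of a multiset is the product of the values of $\Ga$.
An argument $z^\pm$ also indicates a product. We put $S=s_1+\dots+s_6$,
$s_i^*=c/s_i$ and $\Phi^*(s,\xi)=\Ga(\Sym^3S)\,\Phi(s^*,\xi)$.

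We describe $\xi$ by two triples $A,B$ and two numbers $v,z$, the latter up to
a common sign, with $A_1A_2A_3=v^2$ and $B_1B_2B_3=v^{-2}$. The weights are
$$
\bar A+\bar B+AB+(v\bar A+v^{-1}\bar B)(z+z^{-1}),
$$
and the roots, up to inversion, are
$$
A_j/A_k,\quad B_j/B_k,\quad v^2B_l/A_j,\quad z^2,\quad vz^{\pm1},\quad
vz^{\pm1}B_l/A_j .
$$
The Weyl group contains $z\mapsto1/z$ and
$\sigma:(A,B,v)\mapsto(B,A,1/v)$. The root lattice $Q$ acts by
$\xi\mapsto\xi q^\nu$. This multiplies $A_j$ and $B_l$ by integral powers of
$q$, and $v,z$ by powers of $q^{1/2}$ of equal parity.

Let $\fa=\{a_1,a_2,a_3\}$ and $\fb=\{b_1,b_2,b_3\}$ be subsets of
$\{1,\dots,6\}$, and let $n\ge0$. Consider a component of the hypersurface
$$
\prod_{i\in\fa}s_i\prod_{i\in\fb}s_i=q^{-n}.
$$
It is a \emph{wall of level $n$ of the first kind} if $|\fa\cap\fb|=2$. It is
a wall \emph{of the second kind} if $\fa=\fb$ and
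$\tau=\prod_{i\in\fa}s_i$ does not lie in $q^\Z$. On a wall, consider the points
of one coset $\xi q^Q$ for which
$$
A_j=s_{a_j}q^{n_j},\qquad B_l=s_{b_l}q^{m_l},\qquad n_j,m_l\ge0,\qquad
\textstyle\sum n_j+\sum m_l=n,
$$
and whose last coordinate is $z$ or $zq^{1/2}$. At such a point, six factors
of $\Phi$ have the form $\Ga(q^{-k})$. We replace them by
$1/\theta(q^{-1})\cdots\theta(q^{-k})$, call the result a \emph{term}, and
write $V(z)$ for the sum of the terms. Since
$\prod_{i\notin\fa}s_i^*=\prod_{i\in\fa}s_i$, the point $s^*$ lies on the wall
belonging to the complements of $\fa$ and $\fb$. Hence $\Phi^*$ gives a second
finite sum $V^*(z)$, formed with the same $v$.

We need two book-keeping devices. If a non-constant monomial $x$ satisfies
$x\equiv q^m$ along a divisor, we say that $x$ has \emph{exponent} $m$ there.
We give $\Ga(x)$ the \emph{order} $\frac12$ if $m\ge1$, the order $-\frac12$
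if $m\le0$, and the order $0$ if $x$ has no exponent. This is compatible with
\eqref{eq:rules}, and it is the usual order for quotients of theta functions.
It thus extends to sums whose summands differ by such quotients, where it
differs from the true order by a constant. The \emph{coefficient of order $o$}
is the corresponding Laurent coefficient.

Secondly, if a variable $y$ is singled out, we put
$\deg\Ga(y^eq^jx)=e^2(j-\frac12)$ for $x$ free of $y$ and $q$. For a quotient
of theta functions, this counts zeros minus poles per period in $y$. We have
\begin{gather}
\sum_\mu\mu=0,\quad \sum_\mu(\mu,\zeta)^2=6|\zeta|^2,\quad
\sum_\mu(\mu,\zeta)^3=0,\quad \sum_\al(\al,\zeta)^2=24|\zeta|^2,
\label{eq:mom}\\
\sum_{i\le j\le k}(x_i+x_j+x_k)^3=54\sum_ix_i^3\qquad
\text{if }x_1+\dots+x_6=0.\label{eq:54}
\end{gather}
Consequently, if $s_i$ is proportional to $y^{e_i}q^{j_i}$, every term of $V$
and of $V^*$ has degree
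\begin{equation}\label{eq:deg}
27\sum_ie_i^2\big(j_i-\tfrac12\big).
\end{equation}

Many poles of the individual terms cancel, for the following reason.

\begin{lem}\label{lem:weyl}
Suppose that, at a point $(s,\xi)$, those of the numbers $s_i\xi^\mu$ and
$\xi^\al$ which lie in $p^\Z q^\Z$ lie in $q^\Z$. Let $W_0$ be generated by
the reflections in the roots concerned, and let $\Omega\subset\xi q^Q$ be
finite and $W_0$-stable. Then, near $s$ and near $\zeta=0$,
$$
\sum_{\omega\in\Omega}\Phi(s,\omega e^\zeta)
=\varphi\cdot\prod_{\al>0}(\al,\zeta)^2\Big/\prod_{i,\mu}\ell_{i\mu},
$$
with $\varphi$ holomorphic. The products run over the roots and the pairs
$(i,\mu)$ concerned, and $\ell_{i\mu}$ is the increment of $\log(s_i\xi^\mu)$.
\end{lem}

\begin{proof}
The sum times $\prod\ell_{i\mu}$ is holomorphic and $W_0$-invariant. It is
divisible by each $(\al,\zeta)$, because $1/\Ga(x)\Ga(1/x)$ vanishes on $q^\Z$.
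By invariance it is divisible by the square.
\end{proof}

If $R$ positive roots are concerned, and $M$ factors besides the six above,
the corresponding sum of terms therefore has order at least $R-M/2$. This
applies to $V(z)$ along a divisor of the wall, for generic $z$, since $W_0$
then fixes $z^2$. It also applies to the sum of the polar parts of $V$ along
an orbit $zq^\Z$.

\section{Contiguous relations in one dimension}\label{sec:cont}

In this section and the next, $p,q$ stand for an arbitrary pair of bases. Let
$t=(t_1,\dots,t_{2r+4})$ be monomials on a connected family, and put
$$
\De(t)=\prod_a\Ga(t_az^\pm)\big/\Ga(z^{\pm2}).
$$
We use the letter $t$ for all \emph{contiguous} tuples $(t_aq^{k_a})$, and call
$t$ \emph{balanced} if $\prod t_a=(pq)^r$. An \emph{integrand} is a function
$\De(t)f(z)$, with $t$ balanced and $f(pz)=f(z)$ meromorphic. It is
\emph{null} if it has the form $G(qz)-G(z)+G_1(z)-G_1(1/z)$ with integrands
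$G,G_1$.

A pair $\pi=\{a,b\}$, $a\ne b$, is \emph{resonant} on a divisor if $t_at_b$
has an exponent there. We assume that no pair is resonant identically, that on
each divisor the resonant pairs are disjoint, and that there are always two
\emph{free} parameters $t_c,t_d$, meaning that none of $t_ct_a$, $t_dt_a$,
$t_c/t_d$ has an exponent. We call $t$ \emph{low} if no product $t_at_b$,
including those with $a=b$, has a positive exponent.

A \emph{form} of degree $k$ is a linear combination of products of $k$ factors
$\theta(xz^\pm)$. For $\prod t_a=p^rq$, let $P(t)$ be the $r$-dimensional
space of integrands $\De(t)\times(\text{form of degree }r-1)$. For
$G=\De(t)\,g(z)\,z\prod_a\theta(t_a/z)/\theta(z^{-2})$, the rules
\eqref{eq:rules} give
\begin{equation}\label{eq:exact}
G(z)-G(qz)=\De(t)\bigg(g(qz)\frac{\prod_a\theta(t_az)}{z\,\theta(z^2)}
+g(z)\frac{z\prod_a\theta(t_a/z)}{\theta(z^{-2})}\bigg).
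\end{equation}
If $\prod t_a=p^r$ and $g=1$, the bracket is a form $\be(z)$ of degree $r$, and
\begin{equation}\label{eq:beta}
\De(t)\be(z)\ \text{is null},\qquad
\be(t_a)=t_a^{-1}\prod_{b\ne a}\theta(t_at_b).
\end{equation}
This is the contiguous relation of Rains and Spiridonov~\cite{rs}.

\begin{lem}\label{lem:basis}
At a generic point of the family, or of a divisor, let $t$ be low, with
$\prod t_a=p^rq$.

{\em(i)} No non-zero element of $P(t)$ is null, and no non-zero integrand is
invariant under $z\mapsto qz$.

{\em(ii)} If the poles of $\theta(z^2)f(z)$ lie on the orbits
$t_a^{\pm1}p^\Z q^\Z$, then the integrand $\De f$ lies in $P(t)$ modulo null
integrands.
\end{lem}

\begin{proof}
(i) A null integrand which is invariant under $z\mapsto1/z$ has the form
$G(z)-G(qz)$. Suppose that \eqref{eq:exact} lies in $P(t)$, with $G\ne0$. Then
$g$ is a theta function of degree $-2$, so it has poles. Let $z_0$ and
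$z_0q^m$, $m\ge0$, be its first and last pole on some $q$-orbit. Regularity at
$z_0/q$ and at $z_0q^m$ forces $t_az_0\equiv q$ and $t_b\equiv z_0q^m$ for some
$a,b$. Then $t_at_b\equiv q^{m+1}$, so $t$ is not low.

(ii) Let $\prod t'_a=p^r$, and let $P_a$ be the space $P$ obtained by replacing
$t'_a$ by $qt'_a$. It consists of $\De(t')$ times the forms of degree $r$ which
vanish at $t_a'$. Thus, if $t'_c$ is free, \eqref{eq:beta} maps $P_a$ to $P_c$
with regular coefficients, and with determinant $\be(t'_a)$ times a unit. In
this way every space $P$ is mapped into $P(t)$. After symmetrisation, $\De f$
is $\De(t'')$ times a form, for a sufficiently low $t''$. This is a linear
combination of the balanced $\De$'s obtained by raising $t''_c$ and $t''_d$,
each of which lies in some space $P$.
\end{proof}

Hence all $P(t)$ give the same $r$-dimensional space $\cM$ of classes modulo
null integrands. Along a divisor, with local equation $\varepsilon=0$, the space
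$P(t)$ spans a lattice in $\cM$ over the local ring. By the determinant just
computed, this lattice depends only on the set $J$ of resonant pairs with
positive exponent. We denote it by $\cL_J$. It has colength $|J|$ in
$\cL=\cL_\emptyset$.

Let $O$ be a $q$-orbit at almost all points of which $\De$ has order $0$. Let
$\pol_OF$ be the sum over $O$ of the parts of negative order of
$F(z)+F(1/z)$, expanded in the coordinate $\log z$. It vanishes if $F$ is null.
If it vanishes, the poles of $F(z)+F(1/z)$ on $O$ can be moved to a single
point, where they cancel, at the cost of poles on the orbits of a free
parameter. On a divisor where $\pi=\{a,b\}$ is resonant, we write $\pol_\pi$
for $\pol_O$ with $O=t_aq^\Z$.

\begin{lem}\label{lem:spec}
Let the integrand $F$ have its class in $\cM$, and let it be regular along a
divisor for generic $z$, with restriction $F_0$. Then $F\in\cL$. We have
$F\in\varepsilon\cL$ if and only if $F_0$ is null, and $F\in\cL_J$ if and only
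if $\pol_\pi F_0=0$ for all $\pi\in J$.
\end{lem}

\begin{proof}
Symmetrise $F$, and write $F=F_1+G(qz)-G(z)$ with $F_1\in P(t)$ and $t$ low. If
$F_1$ or $G$ had a pole along the divisor, the leading coefficients would
contradict Lemma~\ref{lem:basis}(i). This gives the first two assertions. The
image of $\cL_J$ in $\cL/\varepsilon\cL$ has dimension at least $r-|J|$, and is
annihilated by $\pol_\pi$ for $\pi\in J$. On the other hand, an element so
annihilated can be freed from its poles on these orbits. It is then an
integrand for the remaining $2(r-|J|)+4$ parameters, and so it lies in a space
of dimension at most $r-|J|$, by Lemma~\ref{lem:basis}(ii).
\end{proof}

\section{When is an integrand null?}\label{sec:null}

We single out a variable $y$. We assume that the family extends to $q=1$, that
the assumptions on resonant pairs persist there, and that at $q=1$ the form
$\be$ is irreducible over the meromorphic functions on the family. We put
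$C=\sum_a\deg\theta(t_a)$. A direct computation shows that, for balanced $t$,
\begin{equation}\label{eq:degDelta}
r\deg\De(t)=\sum_{a<b}\deg\Ga(t_at_b)-(r-1)C .
\end{equation}

A \emph{bound} consists of a product $N$ of gamma and theta functions free of
$z$ and, for each pair $\pi=\{a,b\}$ whose product depends on $y$, of a
function $N_\pi$. The latter is $\Ga(t_at_b)$ times a quotient of theta
functions, with order $\pm\frac12$ where $\pi$ is resonant, and order $0$
elsewhere. We say that $F$ \emph{obeys the bound} if, along every divisor
whose equation involves $y$,
$$
F/N\in\cL_J,\qquad J=\{\pi:N_\pi\text{ has order }\tfrac12\}.
$$

\begin{prop}\label{prop:deg}
Let $F=N\De(t)f$, with $t$ balanced, where $f$ is a theta function of $y$,
meromorphic in all variables near $q=1$. If $F$ obeys the bound and is not
null, then
\begin{equation}\label{eq:ineq}
r\deg F\ge r\deg N+\sum_\pi\deg N_\pi-(r-1)C .
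\end{equation}
\end{prop}

\begin{proof}
Give generic values to the variables other than $y$ and $q$. Multiply $F$ by a
power of $q-1$ so that the coordinates of $F/N$ in a basis of $\cM$ are finite
and not all zero at $q=1$. By \eqref{eq:beta}, the limit is a function
$\bar f$ on the curve $\be(z)=0$ which does not depend on the basis. Taken
modulo $z\mapsto1/z$, this curve covers the $y$-line $r$ times. As $\be$ is
irreducible, the norm of $\bar f$ is a non-zero theta function of degree
$r\deg f$.

Fix a point $y_0$. If $\pi=\{a,b\}$ is resonant at $(y,q)=(y_0,1)$, then
$\be(t_a)$ has a simple zero at $y_0$. Hence $\theta(t_az^\pm)$ and
$\theta(t_bz^\pm)$ vanish on exactly one branch $Y_\pi$ above $y_0$, and there
to first order. Different pairs give different branches. Let $k_\pi$ be the
order at $y_0$ of the limit of $N_\pi/\Ga(t_at_b)$. We claim that $\bar f$ has
order at least $k_\pi$ on $Y_\pi$, and is regular on the other branches.

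Choose $t'$ by lowering all resonant products very far, at the expense of a
free parameter. By the bound, the coordinates of $F/N$ in $P(t')$ are
holomorphic at $(y_0,1)$. This settles the other branches. Now raise $t'_a$
until $t'_at'_b=q^kt_at_b$ with $k$ large. The function $\Ga(t'_at'_b)/N_\pi$
vanishes on those divisors where $t_a't_b'$ has positive exponent although
$\pi\notin J$. Its product with $F/N$ therefore has holomorphic coordinates in
the new space $P(t')$. In the limit, the elements of $P(t')/\De(t)$ have order
at least $k$ on $Y_\pi$, whereas the multiplier has order $k-k_\pi$. This proves
the claim.

Summing over $y_0$, we get $r\deg f\ge\sum_\pi\deg(N_\pi/\Ga(t_at_b))$. By
\eqref{eq:degDelta}, this is \eqref{eq:ineq}.
\end{proof}

\section{From $E_6$ to one dimension}\label{sec:walls}

In a term of $V$, the factors $\Ga(vs_{b_l}z^\pm/A_j)$ and
$\Ga(s_{a_j}z^\pm/vB_l)$ combine with those of the roots $vz^{\pm1}B_l/A_j$
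into a quotient of theta functions. By Lemma~\ref{lem:weyl} with $M\le2R$, the
resulting poles in $z$ have polar sum zero on each orbit. Thus $V$ has its
class in the space $\cM$ belonging to the remaining factors, which we now
identify. We note also that the factors free of $z$ are contiguous to
\begin{equation}\label{eq:neutral}
\Ga\big((S-A)\bar A+(S-B)\bar B+K\big),\qquad
K=SAB-B\,{\wedge^2}A-A\,{\wedge^2}B,
\end{equation}
taken with $n_j=m_l=0$. The first two summands are the same for $s$ and $s^*$.

\subsection*{The first kind}
Let $\fa=\{1,2,3\}$, $\fb=\{1,2,4\}$, and put $U=s_1+s_2$, $Y=s_3+s_4$,
$Z=s_5+s_6$. The parameters $vs_3/A_3$ and $s_4/vB_4$ combine with the roots
$vz^{\pm1}$ in the way just described. The eight parameters $vZ/A_j$ and
$Z/vB_l$ with $j,l\le2$ fall into pairs with product $pq^k$, $k\ge1$, and so
contribute a form. What is left is $r=2$ and
\begin{equation}\label{eq:t1}
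t=\big(vs_3\bar U,\ vZ/s_3\,;\ s_4\bar U/v,\ Z/vs_4\big).
\end{equation}
For $V^*$, the roles of $v$ and $1/v$ are exchanged.

Spiridonov's transformation~\cite{sp} states that, for balanced $t$ and
$\epsilon^2=t_1t_2t_3t_4/pq$, the two functions
\begin{equation}\label{eq:spir}
\De(t)\quad\text{and}\quad
\prod_{a<b\le4}\Ga(t_at_b)\Ga(t_{a+4}t_{b+4})\cdot
\De(t_1/\epsilon,\dots,t_4/\epsilon,t_5\epsilon,\dots,t_8\epsilon)
\end{equation}
have the same integral against $\mathrm dz/z$ over the unit circle, when all
parameters lie in the unit disc, and hence by continuation. The integrals of a
basis of $\cM$ are linearly independent over the theta functions, since their
Casoratian is a non-zero product~\cite[Section~2]{rs}. Therefore
\eqref{eq:spir}, used with $\epsilon\in v^2q^\Z$, defines an isomorphism $w$
from the space containing $V$ to the space containing $V^*$. Being defined by
integrals, it is unaffected by replacing $v,z$ by $vq^{1/2},zq^{1/2}$. It has
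two further properties.
\begin{itemize}
\item[(W1)] Along a divisor, $w$ maps the lattice determined by the first
function in \eqref{eq:spir} onto that determined by the second, prefactor
included. Indeed, both are spanned by balanced $\De$'s with the same resonant
products. In particular, $w$ commutes with restriction to a divisor without
resonant pairs.
\item[(W2)] If $a\le4<b$, then $w$ preserves $\pol_{\{a,b\}}$. This is the
residue of Spiridonov's transformation at $t_at_b\in q^\Z$.
\end{itemize}

\subsection*{The second kind}
Let $\fa=\fb=\{1,2,3\}$, $T=s_1+s_2+s_3$ and $T'=s_4+s_5+s_6$. We view
$X=T'\bar T$ as a $3\times3$ array, which is merely transposed by
$s\mapsto s^*$. For both $V$ and $V^*$, the remaining factors are contiguous to
$$
\Ga\big((v+v^{-1})(X-1)(z+z^{-1})\big)\big/\Ga(z^{\pm2}).
$$
We have $\Ga(x)\Ga(-x)=\Ga(x^2;p^2,q^2)$, and
$\Ga(x)\Ga(\rho x)=\Ga(x;p,\rho)$ if $\rho^2=q$. These rules respect orders,
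and degrees up to a common factor. With the duplication formula, they turn the
last expression into a function $\De$ with $r=4$, as follows; $x$ runs over $X$.
\begin{itemize}
\item If the level $n$ is even, take $v^2=-1$. The bases are $(p^2,q^2)$, the
variable is $z^2$, and the parameters are the $-x^2$ and $-p,-q,-pq$. The
class of $V$ means that of $V(z)+V(-z)$. The limit in Section~\ref{sec:null}
is taken as $q\to-1$.
\item If $n$ is odd, take $v^2=\rho=\tau q^{(n+1)/2}$. Up to a factor
$v^{-2}\theta(vz^\pm)$, the bases are $(p,\rho)$, the variable is $z$, and the
parameters are the $x/v$ and $-v,\pm\sqrt{p\rho}$. The limit is $v\to1$.
\end{itemize}
We call the last three parameters \emph{special}. In the limit they become
three of the four points of order dividing two. In both cases $\sigma$ acts as
$z\mapsto v^2z$.

\begin{theo}\label{th:2}
On a wall of the first kind, $F=V-w^{-1}V^*$ is null. On a wall of the second
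kind, $F=V-V^*$ is null.
\end{theo}

The proof is given in Section~\ref{sec:proof2}. Level zero, where there is only
one term, can be dealt with at once. Let $K'$ arise from $K$ by passing to the
complements of $\fa$ and $\fb$, so that $V^*$ contains $\Ga(\Sym^3S-K')$. For
the second kind, $K=\Sym^3T-\tau+T'T^2$ and
$$
K+K'-\Sym^3S=T'\,{\wedge^2}T+T\,{\wedge^2}T'-\tau-pq/\tau .
$$
For the first kind,
$K=\Sym^3U+Y\Sym^2U+U\Sym^2Y+(Y+Z)s_3s_4+ZU(U+Y)$. The prefactor in
\eqref{eq:spir} is $\Ga(K'')$ with $K''=s_3^3+s_4^3+YZU-Ys_3s_4$, and
$$
K+K'+K''-\Sym^3S=(U+Z)s_3s_4+Zs_1s_2+Us_5s_6+2YZU .
$$
Both right-hand sides are invariant under $x\mapsto pq/x$, so their gamma
products are $1$. This proves Theorem~\ref{th:2} at level zero.

Next we check the assumptions of Sections~\ref{sec:cont} and~\ref{sec:null}.
Up to constants, the logarithms of the parameters \eqref{eq:t1} are
\begin{equation}\label{eq:logs}
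-e+\tfrac32\eta\pm u,\quad e-\tfrac12\eta\pm\zeta,\quad
-e-\tfrac32\eta\pm u,\quad e+\tfrac12\eta\pm\zeta,
\end{equation}
with independent $e,\eta,u,\zeta$. Those of the elements of $X$ are $a_i+b_j$,
with $\sum a_i=\sum b_j=0$. The assumptions on resonant pairs are read off from
this; at most two pairs are resonant on any divisor.

\begin{lem}\label{lem:irr}
For both kinds of walls, $\be$ is irreducible in the limit.
\end{lem}

\begin{proof}
A factorisation would induce one of the lowest homogeneous part of $\be$ at any
point, in additive coordinates. For the first kind, expand at
$t_a\equiv z\equiv1$. This gives $(\prod(z+t_a)-\prod(z-t_a))/z$, with the
$t_a$ as in \eqref{eq:logs}. At $\eta=0$ it is a non-zero multiple of
$z^4-(2e^2+u^2+\zeta^2)z^2+(e^2-u^2)(e^2-\zeta^2)$. The discriminant
$8e^2(u^2+\zeta^2)+(u^2-\zeta^2)^2$ is not a square.

For the second kind, put the variable and the nine parameters at the fourth
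point of order dividing two. This gives
$(\prod(z+a_i+b_j)+\prod(z-a_i-b_j))/2z$, a monic quartic in $x=z^2$. At $b=0$
it equals $(x+e_2)(x(x+e_2)^2+3e_3^2)$, where $e_k=e_k(a)$ are the elementary
symmetric functions. The cubic factor is irreducible, because a root would be
the square of a linear form $\ell$ with $\ell(\ell^2+e_2)=\sqrt{-3}\,e_3$, and
no multiple of an $a_i$ has this property. A reducible quartic would thus have
a unique linear factor, which by symmetry is $x+e_2(a)+e_2(b)$. But at
$a=b=(1,-1,0)$ this is $x-2$, while the quartic is $x(x-1)^2(x-4)$.
\end{proof}

\section{How do the walls communicate?}\label{sec:cross}

\begin{lem}\label{lem:id}
Let $r=2$ and $t=(vx_1,\dots,vx_4;x_1/v,\dots,x_4/v)$, with $x_1x_2x_3x_4=pq$,
and with $v^2=-1$ or $v^4=q$. Then $w$ and $z\mapsto v^2z$ both act trivially
on $\cM$.
\end{lem}

\begin{proof}
By \eqref{eq:spir}, $w$ fixes $\De(t)$, and also the function obtained from it
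by $(x_1,x_2)\mapsto(qx_1,x_2/q)$. Let $q\to1$ and $v\to i$. Then $\be$ becomes
odd, so its roots are $i$ and $i\sqrt p$. The quotient of our two functions
takes different values at these roots, so they form a basis. If $v^2=-1$, both
are even. If $v^4=q$, the substitution is an involution of $\cM$. The limit of
$\De(v^2z)/\De(z)$ is $-z^{-2}\prod_a\theta(x_az/i)/\theta(ix_a/z)$, which
equals $1$ at both roots. So the involution tends to the identity, and hence is
the identity.
\end{proof}

We now describe three ways in which two walls $H,H'$ meet.

\medskip
(a) Both are of the first kind, and they differ in one element of $\fa$ or of
$\fb$. In the notation for $H$, an element of $Y\bar U+Z\bar Y$ lies in $q^\Z$.
Here we consider the coefficient of order $-\frac12$.

(b) One is of the second kind, with $\fa=\fb=\{1,2,3\}$ and level $n$. The
other is of the first kind, with $\fa=\{4,2,3\}$, $\fb=\{1,2,3\}$ and level
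$n-k$. They meet in $s_4/s_1=q^k$. Here we consider the coefficient of order
$-1$ if $2k\le n$, and that of order $0$ if $2k>n$.

(c) On $H$, the poles of $\Ga(s_fvz/A_j)$ and of $\Ga(s_g/vzB_l)$ collide,
making a pair $\pi$ resonant, and $H'$ is obtained by replacing $a_j$ by $g$
and $b_l$ by $f$. We need this when
\begin{itemize}
\item both walls are of the first kind, and an element of
$(s_3/s_4+s_4/s_3)Z\bar U$ lies in $q^\Z$;
\item $H$ is of the second kind, $H'$ is of the first, and $xx'\in q^\Z$ for
two entries in one row or column of $X$;
\item both are of the second kind, and $x^2\in q^\Z$ for some $x\in X$, while
$x\notin q^\Z$.
\end{itemize}

\begin{lem}\label{lem:cross}
Suppose that Theorem~{\em\ref{th:2}} holds on $H'$, and let $F$ belong to $H$.
In cases {\em(a)} and {\em(b)}, the coefficient of $F$ under consideration is
null. In case {\em(c)}, $\pol_\pi F=0$ on $H\cap H'$.
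\end{lem}

\begin{proof}
By Lemma~\ref{lem:spec}, the corresponding statement is true on $H'$. It remains
to compare the two walls.

(a) Take the residue of $V$ on either wall with respect to the equation of the
other. By Lemma~\ref{lem:weyl}, both residues are the same constant multiple of
$\varphi$. The same is true for $V^*$. On $H\cap H'$, the two tuples
\eqref{eq:t1} are contiguous, with the same splitting into halves, and no pair
is resonant. By (W1), the two maps $w$ agree there.

(b) Write $A_1=s_1q^{n_1}$ and $B_1=s_1q^{m_1}$ on both walls. If $2k\le n$,
both sums have double poles, which come from the same terms, namely those with
$n_1,m_1\ge\max(k,0)$. If $2k>n$, the poles are simple. On the wall of the
first kind they come from the terms with $n_1\ge k$, and on the other wall from
these terms and their images under $\sigma$. So, if $G$ is the coefficient of
$V$ on the wall of the first kind, the coefficient on the other wall is a
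constant times $G+\sigma G$. The same holds for $V^*$, with the same constant.
On $H\cap H'$, Lemma~\ref{lem:id} applies. Hence the assertion on either wall is
equivalent to $G-G^*$ being null for the bases $(p,q)$.

(c) In the cases listed, no factor free of $z$ is singular, and no further pole
lies on the colliding orbit. By invariance under $z\mapsto1/z$ and $\sigma$,
$\pol_\pi V$ is a constant times the sum of $\Phi$ over a coset of $q^Q$, with
eight factors regularised instead of six. The reflection in the root
$vzB_l/A_j$ exchanges $1/A_j$ with $1/vzB_l$, and $1/B_l$ with $vz/A_j$, and it
fixes the other four weights. So this sum is the same for $H$ and $H'$. The same
holds for $V^*$, and (W2) finishes the proof.
\end{proof}

Some of the divisors that we need involve $\sqrt p$, and do not lie on another
wall. We reach them by monodromy, using the link between total ellipticity and
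modularity which goes back to Frenkel and Turaev~\cite{ft}. We regard $c$, the
$s_i$ and the $\xi^\mu$ as points of $E=\mathbf C^*/p^\Z$. A function is
\emph{algebraic} if it is rational in these points and in the moduli of $E$.
On a wall of the second kind, the point $\tau$ is part of the data.

\begin{lem}\label{lem:alg}
The quotient of two terms of $V$ is algebraic. On a wall of the second kind, so
is the quotient of a term of $V^*$ by a term of $V$. On a wall of the first
kind, $w^{-1}V^*$ is represented by an algebraic multiple of a term of $V$.
\end{lem}

\begin{proof}
A quotient of theta functions which is elliptic in $(s,\xi)$ is determined by
its divisor up to a constant. It is therefore algebraic as soon as it equals
$1$ on a subvariety defined by monomial equations in $s,\xi,c$.

Divide $\Phi$ and $\Phi^*$ by $\prod\Ga(s_i)^{27}$. By \eqref{eq:mom} and
\eqref{eq:54}, the factors which they then acquire under
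$\xi\mapsto\xi q^\al$ and under $(s_i,s_j)\mapsto(qs_i,s_j/q)$ are elliptic;
this is the total ellipticity of~\cite{sv}. By symmetry, these factors equal
$1$ when $\xi^\al=1/q$, respectively when $s_j=qs_i$. So they are algebraic,
which gives the first assertion.

On a wall of the first kind, shift $s$ by powers of $q$ to level zero, in two
ways which differ by $(s_5,s_6)\mapsto(qs_5,s_6/q)$. The two terms of level
zero form a basis: at $q=1$, their quotient has different orders on the two
branches above $t_3t_7\equiv1$. The map $w$ sends them to the corresponding
terms for $\Phi^*$. The coordinates of $V$ and $V^*$ in these bases are found
by linear algebra from algebraic data, and so they are algebraic.

On a wall of the second kind, the quotient in question is a quotient of theta
functions, by the formula for $K+K'$. It has degree $0$ in every direction, by
\eqref{eq:deg}. Its multiplier is thus a character of the period lattice. This
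character does not depend on the terms chosen, so it is invariant under
$\mathfrak S_3\times\mathfrak S_3$, and hence trivial. For corresponding terms,
the quotient equals $1$ when $s_is_{i+3}=c$ for $i=1,2,3$.
\end{proof}

In particular, $F$ has the form required in Proposition~\ref{prop:deg}, with
degree \eqref{eq:deg}. Moreover, the conclusions of Lemma~\ref{lem:cross} pass
from a divisor to its algebraic conjugates. Monodromy permutes the three points
of order two transitively, and it permutes the four square roots of $q$
transitively while fixing these three points. Thus each of the following sets
consists of conjugate divisors, and contains an intersection of two walls.
\begin{itemize}
\item[(M1)] On a wall of the first kind: the divisors
$(s_1s_2s_3)^2\equiv q^{-n'}$ on which $s_1s_2s_3$ has no exponent. There are
three if $n'$ is even, and four if $n'$ is odd.
\item[(M2)] On a wall of the second kind of level $n$, where $n$ or $n'$ is odd
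and $x\in X$: the divisors $(\tau x)^2\equiv q^{-n'}$ on which neither $x$ nor
$\tau x$ has an exponent. There are four if $n$ is even, and three if $n$ is
odd.
\end{itemize}

\section{Proof of Theorem~\ref{th:2}}\label{sec:proof2}

The induction rests on two propositions, one for each kind of wall.

\begin{prop}\label{prop:first}
Let $1\le n\le b$ and $5b<2\lfloor7n/2\rfloor$. Suppose that
Theorem~{\em\ref{th:2}} holds for the first kind below level $b$, and for the
second kind below level $n$. Then it holds for the first kind at level $b$.
\end{prop}

\begin{proof}
In \eqref{eq:deg}, take $(e_i)=(0,0,1,-1,0,0)$ and
$(j_i)=\frac14(-b,-b,0,0,b+2,b+2)$. Then $\deg F=-27$ and $C=10$. (As
half-integral powers of $y$ occur, one uses a double period.) Put
$\tau_i=s_1s_2s_i$. Omitting factors free of $y$, let
$$
N=\Ga\big(Y\Sym^2U+U(s_3^2+s_4^2)+Ys_3s_4+\tau_3^2+\tau_4^2
+q^{-d}(Y\bar U+Z\bar Y)\big)\,\Theta .
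$$
Let the $N_\pi$ be the values of $\Ga$ at the elements of
$$
s_3^3+s_4^3,\qquad \frac{pq}{s_3^2s_4}+\frac{pq}{s_3s_4^2},\qquad YZU,\qquad
q^{-d}\Big(\frac{s_3}{s_4}+\frac{s_4}{s_3}\Big)Z\bar U .
$$
These belong, in turn, to the pairs $\{1,2\},\{5,6\}$, to $\{3,4\},\{7,8\}$, to
the other pairs within one half of \eqref{eq:t1}, and to the mixed pairs which
depend on $y$.

\emph{Step 1: $V$ obeys this bound with $d=b$ and $\Theta=1$.} Up to symmetry,
the only divisors which involve $y$ and concern a root are those on which
$s_3/s_1$, $s_1^2s_3$ or $s_1s_2s_3$ has an exponent. For them, $(M,R)$ equals
$(3,1)$, $(4,1)$ and $(10,3)$. Lemma~\ref{lem:weyl} gives the orders
$-\frac12$, $-1$ and $-2$, which are the lowest orders of $N$ on these divisors.
Where $N$ has higher order, each term has the required order, since then
respectively two, two and five of its $M$ factors have order $\frac12$. On all
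other divisors, each term has at least the order of $N$, because
$0\le n_j,m_l\le b$. (The factors contiguous to $YZU$ come in pairs with
product $pq^k$, $k\ge1$.)

In a term, the products of the pairs of parameters are of the types
$$
s_3^2A_3,\qquad s_5s_6A_1A_2/A_3,\qquad s_3s_5A_2,\qquad s_3s_5/A_1B_4 .
$$
The first, third and fourth have positive exponent whenever $N_\pi$ has order
$\frac12$. The same is true of the second in every term which has the order of
$N$, since its product with $s_3A_3B_4$ is $pq^k$ with $k\ge1$. By
\eqref{eq:logs}, no other poles meet these orbits. Now apply
Lemma~\ref{lem:spec}.

\emph{Step 2: so does $w^{-1}V^*$.} Step 1, applied to $s^*$, gives a bound for
$V^*$. Up to factors free of $y$, we have
$\Ga(\Sym^3S)N(s^*)=\Ga(K'')N(s)$, and $\Ga(K'')$ is the product of the $N_\pi$
for pairs within one half. In \eqref{eq:spir}, the product $x$ of such a pair
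turns into $pq/x$ for the complementary pair, while mixed products are
unchanged. This carries our $N_\pi$ into those for $s^*$. So (W1) carries one
bound into the other.

\emph{Step 3: the induction hypothesis.} The divisors on which the bounds with
$d=b$ and $d=0$ differ lie on walls of the first kind of levels
$0,\dots,b-1$. By Lemma~\ref{lem:cross}(a),(c), $F$ obeys the bound with $d=0$.
By Lemma~\ref{lem:cross}(b), we may let $\Theta$ vanish on the divisors (M1)
with $0\le n'<n$, for both $\tau_3$ and $\tau_4$. These are distinct, since the
levels of $\tau_3^2$ and $\tau_4^2$ add up to $2b$. Thus $\deg\Theta=2m$, with
$m=\lfloor7n/2\rfloor$. Taking the summands in the order written, we find
\begin{align*}
\deg N&=(-3b-3)+(-4b-8)-1+(-8b-4)+(2b-2)+2m=-13b-18+2m,\\
\textstyle\sum\deg N_\pi&=-9+1+0+16b .
\end{align*}
If $F$ is not null, \eqref{eq:ineq} reads $-54\ge-54-10b+4m$. This contradicts
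$5b<2m$.
\end{proof}

\begin{prop}\label{prop:second}
Let $n\ge1$ and $5b\ge2\lfloor7n/2\rfloor$. Suppose that
Theorem~{\em\ref{th:2}} holds for the first kind below level $b$, and for the
second kind below level $n$. Then it holds for the second kind at level $n$.
\end{prop}

\begin{proof}
Take $(e_i)=(1,-1,0,0,0,0)$, with $j_i=-n/6$ for $i\le3$ and $j_i=(n+2)/6$ for
$i\ge4$. We compute all degrees for the original bases. Then $\deg F=-9n-27$,
and $C=12$ or $6$ according as $n$ is even or odd. Note that $b>n$. Put
$h=\lfloor n/2\rfloor$ and
$$
N=\Ga\big(\Sym^3T+T'T^2+q^{b-n}X+q^{-h}X\big).
$$
To the pair belonging to $x,x'\in X$ we assign
$$
N_\pi=\begin{cases}
\Ga(\tau xx')\,\Ga(q^{b-n}xx')&\text{if $x,x'$ lie in one row or column,}\\
\Ga(\tau xx')\,\Ga(q^{-b}xx')&\text{otherwise.}
\end{cases}
$$
The three pairs formed by $x$ and a special parameter are resonant where $x^2$
has an exponent, but $x$ and $\tau x$ have none. We prescribe the product of
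their $N_\pi$ to be
$$
\frac{\Ga(\tau^2x^2)}{\Ga(\tau x)\,\Ga(q^{-h}x)}\,\Theta(x),
$$
where $\Theta$ has simple zeros on $2n$ of the divisors (M2) with $0\le n'<n$.

We show that $F$ obeys this bound. By the formula for $K+K'$, the bound is
carried into itself on passing from $\Phi$ to $\Phi^*$. So whatever we prove
for $V$, along all divisors of the wall, holds for $V^*$ too.

Up to symmetry, roots are concerned only when $s_1/s_2$ or $s_1^2s_2$ has an
exponent. There $(M,R)=(4,2)$ and $(6,2)$, which gives the orders $0$ and $-1$.
In the second case $N$ has order $-1$ or $0$. If it has order $0$, so has each
term at least, since three of its six factors have order $\frac12$. Where
$s_1^3$, $s_4s_1^2$ or $\tau x$ has an exponent, each term has at least the
order of $N$.

Two parameters of a term which both involve $A$ have product $s_fs_gA_k$ or
$s_fs_gv^2/A_j^2$, with $f,g\ge4$. Let $\tau xx'$ have positive exponent. Then
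so has the first product. The second is treated as in Step 1 above: if
$\{f,g,i\}=\{4,5,6\}$, its product with $s_iA_jB_j$ is $pq^k$ with $k\ge1$. The
same applies to $B$. This accounts for the factors $\Ga(\tau xx')$.

A parameter involving $A$ and one involving $B$ have product
$xx'q^{-n_j-m_l}$. If $x\ne x'$ lie in one row or column, it follows that
$\pol_\pi V=0$ when $q^{-n}xx'$ has positive exponent. For $F$,
Lemma~\ref{lem:cross}(c) extends this to $q^{b-n}xx'$. For $x=x'$, the same two
arguments give the factors $\Ga(\tau^2x^2)$ and $\Theta(x)$.

There remain the divisors on which an entry, say $s_4/s_1$, has an exponent
$k$. The factors concerned are $\Ga(s_4/A_1)$ and $\Ga(s_4/B_1)$. So $V$ has
order at least $-1$ for $k\le h$, at least $0$ for $h<k\le n$, and at least $1$
for $k>n$. For $F$, Lemma~\ref{lem:cross}(b) adds one to this when
$n-b<k\le n$, which gives the order of $N$. The two resonant pairs have
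$xx'=pq^{n+1}s_1/s_4$, so that $N_\pi$ has order $\frac12$ only for $k\le n-b$.
In that range $xx'q^{-n_j-m_l}$ has positive exponent, as required.

It remains to count. We have
\begin{align*}
\deg N&=(-15n-15)+(-6n-6)+(6b-2n-6h-2),\\
\textstyle\sum\deg N_\pi&=(7n+7)+(30b-10n+5)+(8n-12b+2)+(6h-9n+6)+12n .
\end{align*}
The summands in the second line come from $\tau xx'$, $q^{b-n}xx'$,
$q^{-b}xx'$, the special pairs, and $\Theta$. If $F$ is not null,
\eqref{eq:ineq} with $r=4$ gives
$$
42b\le48n+18h+3C-36=\begin{cases}57n&\text{for even $n$,}\\
57n-27&\text{for odd $n$.}\end{cases}
$$
But $5b\ge7n$ for even $n$, and $5b\ge7n-1$ for odd $n$. Since
$42\cdot\frac75>57$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~{\em\ref{th:2}}]
Level zero was treated in Section~\ref{sec:walls}. Let $n\ge1$, and assume the
theorem for the second kind below level $n$. We have
$5b<2\lfloor7b/2\rfloor$ for all $b\ge1$. Hence Proposition~\ref{prop:first},
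with $\min(n,b)$ in place of $n$, yields successively all levels $b$ of the
first kind with $5b<2\lfloor7n/2\rfloor$. Proposition~\ref{prop:second}, applied
with the next value of $b$, then yields level $n$ of the second kind.
\end{proof}

\begin{remark}
For $b=n=0$, both final inequalities become equalities. This had to be so,
because at level zero $V$ itself obeys the bounds exactly.
\end{remark}

\section{Proof of Theorem~\ref{th:1}}\label{sec:proof1}

With new variables satisfying $a_1a_2a_3=b_1b_2b_3=1$, write
$$
s=(ua_1,ua_2,ua_3,x/b_1,x/b_2,x/b_3),\qquad c=ux,\qquad p=u^3x^3/q .
$$
Up to order, $s^*$ arises from $s$ by exchanging $a$ and $b$. We have
$$
\Phi(s,\xi)=\Psi(\xi)\,
\frac{\prod_\al(\xi^\al;q)_\infty}{\prod_{i\le3}\prod_\mu(s_i\xi^\mu;q)_\infty},
$$
where $\Psi$ is a power series in $x$. Its coefficients are polynomials in $u$,
Weyl-invariant Laurent polynomials in $\xi$, and rational functions of $q$.

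For an invariant Laurent polynomial $f$, let $\langle f\rangle$ be its integral
against $\prod_\al(\xi^\al;q)_\infty$, normalised by $\langle1\rangle=1$. Let
$W$ be the Weyl group, $\varrho$ the Weyl vector, and $\delta$ the Weyl
denominator. Macdonald's identity~\cite{ma} states that
$$
D(\xi;q):=\delta(\xi)(q;q)_\infty^6\prod_\al(q\xi^\al;q)_\infty
=\sum_\gamma\epsilon_\gamma\,q^{(|\gamma|^2-|\varrho|^2)/24}\xi^\gamma ,
$$
where $\epsilon_\gamma=\operatorname{sgn}g$ if $\gamma\in g\varrho+12Q$ with
$g\in W$, and $\epsilon_\gamma=0$ otherwise. Hence the character $\chi$ of
highest weight $\gamma-\varrho$ has
$\langle\chi\rangle=\epsilon_\gamma q^{(|\gamma|^2-|\varrho|^2)/24}$. After
normalisation, both sides of \eqref{eq:main} are therefore power series in $u$
and $x$ with coefficients rational in $q$. It is enough to prove that these
series agree for generic $q$ with $|q|>1$.

For such $q$, and any $\xi$ with all $\xi^\al\notin q^\Z$, we have
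\begin{equation}\label{eq:jackson}
\langle f\rangle=\sum_{\nu\in Q}\frac{(\delta f)(\xi q^\nu)}{D(\xi q^\nu;1/q)} .
\end{equation}
Indeed, $D(\xi q^\nu;1/q)=q^{6|\nu|^2}\xi^{12\nu}D(\xi;1/q)$. For $f=\chi$,
completing the square turns the right-hand side into
$$
\frac{q^{(|\gamma|^2-|\varrho|^2)/24}}{D(\xi;1/q)}
\sum_{g\in W,\ \nu\in Q}\operatorname{sgn}(g)\,
q^{-(|g\gamma-12\nu|^2-|\varrho|^2)/24}\,\xi^{g\gamma-12\nu}.
$$
The last sum is $\epsilon_\gamma D(\xi;1/q)$, because a weight outside
$W\varrho+12Q$ is fixed by a reflection of $W\ltimes12Q$.

For $|q|>1$, the power series $1/(y;q)_\infty$ represents the entire function
$(y/q;1/q)_\infty$. More generally, the series for $\Ga(y)$ represents
$1/\Ga(y/q;p,1/q)$, which again satisfies \eqref{eq:rules}. We apply
\eqref{eq:jackson} to a coefficient of $x^k$ in the integrand. Locally uniformly
in $u$, the summand is majorised by
$$
|q|^{\frac32\sum_\mu\max((\mu,\nu),0)^2-6|\nu|^2+O(|\nu|)} .
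$$
The quadratic part of the exponent is negative for $\nu\ne0$. To see this,
split the $27$ weights into nine triples with sum zero. In each triple, the
positive values carry at most two thirds of the sum of squares, with equality
only for non-negative multiples of $(2,-1,-1)$. Equality cannot hold in all
triples, since $\sum(\mu,\nu)^3=0$. Consequently, the coefficients of $x^k$ on
both sides of \eqref{eq:main} are holomorphic near $u=0$. Up to a common factor,
the two sides are
$$
\sum_{\nu\in Q}\Phi(s,\xi q^\nu)\qquad\text{and}\qquad
\sum_{\nu\in Q}\Phi^*(s,\xi^*q^\nu),
$$
where $\xi$ and $\xi^*$ may be chosen freely.

Now let $u^3=-q^{-n/2}$, with $n$ even and large. This is a wall of the second
kind. Choose $\xi$ and $\xi^*$ as in Section~\ref{sec:27}, with generic $z$.
Then no root takes a value in $q^\Z$. The new function $\Ga$ is finite at $1$
and vanishes at $q,q^2,\dots$. So the difference of the two sums is
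$$
\Ga(1)^6\sum_{k\in\Z}F(zq^k),\qquad F=V-V^* ,
$$
and it does not depend on $z$. By Theorem~\ref{th:2},
$$
F(z)+F(-z)+F(1/z)+F(-1/z)=G(qz)-G(z),
$$
where $G$ is a term of $V$ times a function which, by
Lemmas~\ref{lem:basis}(i) and~\ref{lem:alg}, is algebraic. Divided by that term,
this is an identity between theta functions, obtained by means of
\eqref{eq:rules}. It therefore persists for $|q|>1$. The algebraic factor is a
Laurent series in $x$ with coefficients rational in $z$, so the sum over
$zq^\Z$ converges coefficientwise, and telescopes to zero.

Thus each coefficient of $x^k$ in the difference of the two sides of
\eqref{eq:main} is holomorphic near $u=0$, and vanishes on a sequence tending
to $0$. Hence it vanishes identically. This proves \eqref{eq:main} for $|q|<1$
and small $u,x$, and the general case follows by analytic continuation.\qed

\section{Postlude: what is left open?}

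Theorem~\ref{th:1} is a statement about integrals, and it does not contradict
the objections of~\cite{cm,cho}. The index counts states with signs, and the
condition $s_1\cdots s_6=pq$ leaves out of account the full discrete symmetry
considered in~\cite{cm}. Whether some modification of Ramond's duality explains
\eqref{eq:main} remains to be seen.

Distler and Karch~\cite{dk} proposed a similar self-duality for $E_7$, with four
copies of the $56$-dimensional representation. Proposition~\ref{prop:deg}
concerns one-dimensional integrands only, and we make no claim about the
corresponding identity.

\def\refname{Bibliography}
\end{document}
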